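\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\innp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{An Elementary Proof of Unitary Tridiagonalisation in $M(4,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pati proved, using complex algebraic geometry, that every $4\times 4$
complex matrix is unitarily similar to a tridiagonal matrix. We give a
short proof in which the tridiagonalising basis comes from a root of
an explicit polynomial of degree $12$ in one variable. Besides linear
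algebra, only the fundamental theorem of algebra and the theorem on
symmetric polynomials are needed.
\end{abstract}

\maketitle

\section{Main Theorem}

Give $V=\C^n$ its standard hermitian inner product
$\innp{\cdot}{\cdot}$, and identify matrices in $M(n,\C)$ with linear
maps of $V$. We write $A^*$ for the adjoint of $A$, and $U(n)$ for the
unitary group. A {\em plane} is a 2-dimensional linear subspace of $V$.
A matrix is {\em tridiagonal} when its $(i,j)$ entry vanishes whenever
$|i-j|\geq 2$.

We shall prove:

\begin{theorem}[Pati \cite{Pati}]\label{main}
If $n\leq 4$ and $A\in M(n,\C)$, then $UAU^*$ is tridiagonal for some
$U\in U(n)$.
\end{theorem}

\begin{remark}
Longstaff \cite{Long} proved the case $n=3$ and showed that the
statement fails for $n\geq 6$. Fong and Wu \cite{FW} showed that it
fails for $n=5$, and asked about $n=4$. Pati's solution passes to a
generic $A$ and computes the degree of a line bundle on a space curve.
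Davidson and \DJ okovi\'c \cite{DD} gave a simpler proof, and showed
that a generic $A$ has exactly $12$ tridiagonalising flags. Holbrook
and Schoch \cite{HS} recast the theorem as the simultaneous reduction
of two arbitrary matrices to Hessenberg form; their paper, with its
appendix by Ko\v{s}ir and Sethuraman, extends it to algebraically
closed fields and to certain zero patterns in larger matrices. An and
\DJ okovi\'c \cite{AD1} deduced the theorem from a general criterion,
which rests on Euler classes and Borel's description of the cohomology
of flag manifolds. (For \cite{DD} and \cite{HS} I rely on the accounts
in \cite{AD1,AD2} and on memory; as I recall them, both use algebraic
geometry.)

The proof below uses no algebraic geometry or topology, and no
genericity assumption or passage to a limit. It quotes none of the
results above, but it borrows ideas from them. The reduction to a flag
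in Lemma \ref{flag}, and the plan of forcing one last condition by a
degree count along the pencil spanned by $A$ and $A^*$, come from
\cite{Pati}. Treating $A^*$ as an unrelated second matrix is the
viewpoint of \cite{HS}. What is new, to my knowledge, is the polynomial
$F$ of \S 3, for which the degree count takes a few lines.
\end{remark}

\section{Some Lemmas}

The matrices $UAU^*$ are the matrices of $A$ in the various orthonormal
bases of $V$, so our task is to choose a suitable basis. We first
dispose of the small cases.

\begin{lemma}\label{small}
Theorem \ref{main} holds for $n\leq 3$.
\end{lemma}

\begin{proof}
For $n\leq 2$ every matrix is tridiagonal. For $n=3$, take a unit
eigenvector $f_1$ of $A$ and a unit vector $f_3$ orthogonal to both
$f_1$ and $A^*f_1$, and complete them to an orthonormal basis
$f_1,f_2,f_3$. Then $\innp{Af_1}{f_3}=0$ and
$\innp{Af_3}{f_1}=\innp{f_3}{A^*f_1}=0$.
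\end{proof}

In the rest of the paper $V=\C^4$, and all matrices are $4\times4$.

\begin{definition}
An ordered pair of matrices $(M,N)$ is {\em admissible} if there are a
plane $W$ and a non-zero vector $w\in W$ such that
$$
MW\subset W\qquad\text{and}\qquad Nw\in W.
$$
\end{definition}

\begin{lemma}\label{flag}
If $A$ and $A^*$ both lie in the span of an admissible pair $(M,N)$,
then $A$ is unitarily tridiagonalisable.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $f_1,f_2$ of $W$ with $f_1\in\C w$, and
then an orthonormal basis $f_3,f_4$ of $W^\perp$ with
$Nf_2\in W+\C f_3$. The conditions
$$
Xf_1\in\spn(f_1,f_2),\qquad Xf_2\in\spn(f_1,f_2,f_3)
$$
hold for $X=M$ and $X=N$, hence for $X=A$ and $X=A^*$. So in this
basis the matrix of $A$ and its conjugate transpose both vanish at the
positions $(3,1)$, $(4,1)$, $(4,2)$. That is, the matrix of $A$ is
tridiagonal.
\end{proof}

\section{The polynomial $F$}

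We now construct a polynomial whose vanishing implies admissibility.

\begin{definition}\label{defF}
For a matrix $T$, let $\sigma(T)$ be the coefficient of $x^2$ in
$\det(xI-T)$. It is a homogeneous quadratic polynomial in the entries
of $T$. Since $XY$ and $YX$ have the same characteristic polynomial,
\begin{equation}\label{cyc}
\sigma(XY)=\sigma(YX).
\end{equation}

Let $M,N$ be matrices, and let $\lambda_1,\dots,\lambda_4$ be the
eigenvalues of $M$, listed with algebraic multiplicity. For a splitting
of $\{1,2,3,4\}$ into two pairs $\{i,j\}$ and $\{k,l\}$, put
$$
P=(M-\lambda_iI)(M-\lambda_jI),\qquad
Q=(M-\lambda_kI)(M-\lambda_lI),\qquad
g_{ij|kl}=\sigma(PNQN).
$$
By (\ref{cyc}), $g_{ij|kl}$ is unchanged when the two pairs are
interchanged. Define
$$
F(M,N):=g_{12|34}\;g_{13|24}\;g_{14|23}.
$$
\end{definition}

Note that $P$ and $Q$ commute with $M$, and that the Cayley--Hamilton
theorem gives
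\begin{equation}\label{CH}
PQ=QP=0.
\end{equation}

\begin{lemma}\label{poly}
$F(M,N)$ does not depend on the numbering of the eigenvalues, and is a
polynomial in the entries of $M$ and $N$.
\end{lemma}

\begin{proof}
Regard the $\lambda_i$ for a moment as independent variables. The
product defining $F$ is a polynomial in them and in the entries of $M$
and $N$. It is symmetric in the $\lambda_i$, since a permutation of the
indices permutes the three splittings. By the theorem on symmetric
polynomials, it is a polynomial in the entries of $M$ and $N$ and in
the elementary symmetric functions of the $\lambda_i$. When the
$\lambda_i$ are the eigenvalues of $M$, these functions are, up to
sign, coefficients of $\det(xI-M)$, and so are polynomials in the
entries of $M$.
\end{proof}

\begin{lemma}\label{zero}
If $F(M,N)=0$, then $(M,N)$ is admissible.
\end{lemma}

\begin{proof}
Choose a splitting for which $\sigma(PNQN)=0$. By (\ref{CH}),
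$\rank P+\rank Q\leq 4$, so there are two cases.

\medskip
\noindent{\em Case 1: $P$ and $Q$ both have rank $2$.}
By (\ref{CH}),
$$
W:=\im P=\ker Q\qquad\text{and}\qquad W':=\im Q=\ker P
$$
are planes, and both are $M$-invariant. The map $T=PNQN$ sends $V$ into
$W$, so its characteristic polynomial is $x^2$ times that of $T|_W$.
Hence $\det(T|_W)=\sigma(T)=0$. But $T|_W$ is the composite
$$
W\xrightarrow{\;QN\;}W'\xrightarrow{\;PN\;}W,
$$
so one of these two maps has a non-zero vector $w$ in its kernel. If it
is the first, then $w\in W$ and $Nw\in\ker Q=W$. If it is the second,
then $w\in W'$ and $Nw\in\ker P=W'$. Either way $(M,N)$ is admissible.

\medskip
\noindent{\em Case 2: one of them, say $P$, has rank at most $1$.}
Triangularising $M$ on $\ker P$, we find a 3-dimensional $M$-invariant
subspace $H\subset\ker P$. The two factors of $P$ have product zero on
$H$, so their ranks on $H$ add up to at most $3$. One of them, say
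$M-\lambda I$, therefore maps $H$ into a line $\C y\subset H$. It
follows that every plane $W$ with $y\in W\subset H$ is $M$-invariant.

Write $H=\C y\oplus Z$. The quadratic form $z\mapsto\det(y,z,Ny,Nz)$ on
the complex plane $Z$ vanishes at some $z\neq 0$. Put $W=\spn(y,z)$.
Since $y,z$ are independent while $y,z,Ny,Nz$ are dependent, some
non-zero $w\in W$ satisfies $Nw\in W$.
\end{proof}

\section{Degree computations}

Three identities determine the degree of $F$ along a pencil.

\begin{lemma}\label{deg}
For all matrices $M,N,A,B$ and scalars $a,b,s,t$ with $t\neq0$:
\begin{enumerate}
\item[(i)] $F(aM,bN)=a^{24}b^{12}F(M,N)$;
\item[(ii)] $F(M,N+sM)=F(M,N)$;
\item[(iii)] $F(A+tB,B)=t^{12}F(B+t^{-1}A,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $(M,N)$ by $(aM,bN)$ multiplies each eigenvalue by $a$, the
matrix $PNQN$ by $a^4b^2$, and each of the three factors of $F$ by
$a^8b^4$. This gives (i).

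For (ii), put $N'=N+sM$. By (\ref{CH}) we have $PMQ=QMP=0$, so that
$PN'Q=PNQ$ and $QN'P=QNP$. Together with (\ref{cyc}), this gives
$$
\sigma(PN'QN')=\sigma(PNQN')=\sigma(QN'PN)=\sigma(QNPN)=\sigma(PNQN).
$$

For (iii), apply (ii) with $M=A+tB$, $N=B$, $s=-t^{-1}$, and then (i):
$$
F(A+tB,B)=F(A+tB,-t^{-1}A)=t^{24}\,t^{-12}\,F(B+t^{-1}A,A).\qedhere
$$
\end{proof}

\begin{corollary}\label{root}
If $F(B,A)\neq0$, then $F(A+tB,B)$ is a polynomial in $t$ of degree
exactly $12$.
\end{corollary}

\begin{proof}
By Lemma \ref{poly}, $\phi(t)=F(A+tB,B)$ and $\psi(t)=F(B+tA,A)$ are
polynomials. By (iii) above, $\phi(t)=t^{12}\psi(1/t)$ for $t\neq 0$.
So $\phi$ has degree at most $12$, and its coefficient of $t^{12}$ is
$\psi(0)=F(B,A)$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{small} we may take $n=4$. Put $B=A^*$. If $F(B,A)=0$,
set $(M,N)=(B,A)$. Otherwise, by Corollary \ref{root} and the
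fundamental theorem of algebra, $F(A+tB,B)=0$ for some $t\in\C$, and
we set $(M,N)=(A+tB,B)$. In both cases $F(M,N)=0$, so $(M,N)$ is
admissible by Lemma \ref{zero}. Since $A$ and $A^*$ lie in the span of
$M$ and $N$, Lemma \ref{flag} completes the proof.
\end{proof}

\begin{remark}
For $n=4$, the inner product and the relation $B=A^*$ were needed only
to make the basis in Lemma \ref{flag} orthonormal and to pass from
three zeros to six. The same argument thus shows that any two
$4\times4$ matrices over any algebraically closed field are
simultaneously similar to upper Hessenberg matrices, which is the form
of the theorem given in \cite{HS}.
\end{remark}

\end{document}
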